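\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem*{hypothesis}{Curvature Hypothesis}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\lc}{\lesssim}
\newcommand{\tnu}{{\tilde\nu}}
\newcommand{\tsig}{\tilde\sigma}

\title[Spherical maximal operators on step two groups]
{A short proof of the spherical maximal theorem on step two nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B25, 22E25, 43A80}
\keywords{spherical maximal operators, Heisenberg groups, step two nilpotent
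groups, oscillatory integral operators, almost orthogonality}

\begin{document}

\begin{abstract}
Let $G\cong\R^d\times\R^m$ be a step two nilpotent group, $d\ge3$, and let $M$
be the maximal operator generated by the dilates of a convex hypersurface with
nonvanishing curvature in $\R^d\times\{0\}$. We give an elementary proof of the
theorem of M\"uller and Seeger that $M$ is bounded on $L^p(G)$ exactly when
$p>d/(d-1)$. The main step is an integration by parts along chords of the
surface, a direction in which the commutator term is constant. No nondegeneracy
of the group is needed, and the surface may lie in any position relative to the
origin.
\end{abstract}

\maketitle

\section{Introduction}

Let $J_1,\dots,J_m$ be real skew-symmetric $d\times d$ matrices, and let $G$ be
$\R^d\times\R^m$ with the product
\begin{equation}\label{law}
(x,u)\cdot(y,v)=(x+y,\,u+v+x^\top Jy),\qquad
x^\top Jy=(x^\top J_1y,\dots,x^\top J_my).
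\end{equation}
Every simply connected nilpotent Lie group of step at most two has this form in
exponential coordinates. For $\tau\in\R^m$ put $J_\tau=\sum_i\tau_iJ_i$. One
calls $G$ a M\'etivier group if $J_\tau$ is invertible for all $\tau\ne0$. The
Heisenberg groups are examples. We shall not impose this condition.

Let $\Sigma\subset\R^d$ be a smooth convex hypersurface with surface measure
$d\Sigma$, and let $d\mu=\psi\,d\Sigma$, where $\psi\in C_c^\infty(\Sigma)$ is
not identically zero.

\begin{hypothesis}
At each point of the support of $\mu$ the Gaussian curvature of $\Sigma$ is
different from zero.
\end{hypothesis}

We regard a finite measure $\kappa$ on $\R^d$, or an integrable function, as a
measure on $\R^d\times\{0\}\subset G$, and write $\kappa_t$ for its image under
$w\mapsto tw$. Convolution on $G$ then takes the form
\begin{equation}\label{conv}
f*\kappa_t(x,u)=\int f(x-tw,\,u-t\,x^\top Jw)\,d\kappa(w).
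\end{equation}
The operator to be studied is
\[
Mf(x,u)=\sup_{t>0}|f*\mu_t(x,u)|,
\]
defined at first for Schwartz functions $f$.

\begin{theorem}
Let $d\ge3$. The inequality $\|Mf\|_{L^p(G)}\le C\|f\|_{L^p(G)}$ holds for all
Schwartz functions if and only if $p>d/(d-1)$. In this range $C$ can be chosen
independently of $m$ and of $J_1,\dots,J_m$.
\end{theorem}

The case $p=\infty$ is trivial, since $\mu$ is a finite measure. For $p<\infty$
the inequality and the bound $|Mf-Mg|\le M(f-g)$ show that $M$ extends to a
bounded operator on $L^p(G)$.

\begin{remarks}
(i) For M\'etivier groups this is the main theorem of M\"uller and Seeger
\cite{MS}, whose proof rests on estimates for oscillatory integral operators
with fold singularities. The Euclidean case is due to Stein \cite{St1}. For
spheres in the Heisenberg groups, Nevo and Thangavelu \cite{NeT} obtained the
range $p>(d-1)/(d-2)$, and Narayanan and Thangavelu \cite{NaT} reached the sharp
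range by spectral methods, independently of \cite{MS}. Later arguments of Kim
\cite{K1,K2} and of Roos, Seeger and Srivastava \cite{RSS} gain regularity by
integrating in $t$. They also use the invertibility of $J_\tau$.

(ii) The closest earlier result is that of Ryu and Seeger \cite{RS}. They treat
all step two groups, with $\Sigma$ the boundary of a convex domain containing
the origin. They also point out that the normalization of $\Sigma$ used in
\cite{MS} cannot in general be achieved by a rotation. We need no such
normalization. In particular the tangent planes of $\Sigma$ may pass through the
origin, as the statement in \cite{MS} allows. We do not consider the endpoint
and Besov space refinements of \cite{RS}, or the tilted measures discussed in
\cite{MS}.

(iii) In \cite{MS} and \cite{RS} the measure is decomposed according to two
frequencies, one normal to $\Sigma$ and one central, and the estimates depend on
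their ratio. Here only the first is localized, and the central frequency is a
parameter which disappears from the calculation. The one oscillatory estimate,
Proposition~\ref{osc}, follows from the identity \eqref{key} and the
Cotlar--Stein lemma. Apart from that lemma we use only the theorems of
Plancherel and Marcinkiewicz, Schur's test, and the Hardy--Littlewood maximal
theorem on the line. There is no stationary phase expansion, no analysis of a
canonical relation, and no Calder\'on--Zygmund or Littlewood--Paley theory on
$G$.

(iv) Several ingredients are borrowed. The scheme of interpolating a square
function bound in $L^2$ with a crude bound near $L^1$ goes back to \cite{St1}
and is followed in \cite{MS}; see also \cite[Ch.~XI]{St2}. Kim \cite{K2}
decomposes in the horizontal frequency alone and uses a bound like
Lemma~\ref{crude}. We prove that lemma by the method of rotations \cite{CZ}.
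Caps of width $\la^{-1/2}$ are familiar from the second dyadic decomposition
\cite{SSS}, and almost orthogonality is also central in \cite{RS}. Finally,
Lemma~5.3 of \cite{MS} uses $z^\top Sz=0$ to invert the sum of a definite matrix
and a skew-symmetric matrix $S$. The identity \eqref{key} is a finite difference
counterpart of that observation, and we apply it directly to the kernel.
\end{remarks}

\noindent\emph{Notation.} We put $n=d-1$ and write $w=(w',w_d)\in\R^n\times\R$.
The primes are dropped when only $\R^n$ is involved. By $A\lc B$ we mean
$A\le CB$. In \S\S2--6 the constant may depend on $d$, the exponents, the
surface, the fixed cutoffs, and bounds for finitely many derivatives of the
amplitude $a$. It depends on nothing else.

\section{Preliminary decompositions}

By convexity and the curvature hypothesis, the second fundamental form of
$\Sigma$ is definite on the support of $\mu$. An orthogonal change of variables
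in $\R^d$ only replaces the $J_i$ by other skew-symmetric matrices. After a
finite partition of unity we may therefore suppose that
\[
\int F\,d\mu=\int F(w',\Gamma(w'))\,\chi(w')\,dw',\qquad\chi\in C_c^\infty(B).
\]
Here $B\subset\R^n$ is an open ball with arbitrary center, $\Gamma$ is smooth
near $\overline B$, and for some $c>0$
\begin{equation}\label{convex}
z^\top\Gamma''(w')z\ge c|z|^2,\qquad w'\in B,\ z\in\R^n.
\end{equation}
We fix $r\ge1$ such that $|w'|\le r$ on $B$.

For $\la\ge1$ and $a\in C_c^\infty(B\times\R)$ define a Schwartz function on
$\R^d$ and a maximal operator by
\[
K^{\la,a}(w)=\frac1{2\pi}\int e^{i\sigma(w_d-\Gamma(w'))}a(w',\sigma/\la)\,d\sigma,
\qquad M^{\la,a}f=\sup_{t>0}|f*K^{\la,a}_t|.
\]
Thus $K_t^{\la,a}(w)=t^{-d}K^{\la,a}(w/t)$. We call $a$ \emph{admissible} if
its support lies in $B\times[\frac12,2]$ or in $B\times[-2,-\frac12]$.

Take an even $\zeta\in C_c^\infty((-2,2))$ which equals $1$ on $[-1,1]$. Let
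$a_0(w',s)=\chi(w')\zeta(s)$, and write
$\chi(w')(\zeta(s)-\zeta(2s))=a_++a_-$ with $a_\pm$ supported where $\pm s>0$.
Then $a_\pm$ are admissible, and
\[
K^{1,a_0}(w)+\sum_{k=1}^L\sum_\pm K^{2^k,a_\pm}(w)
=\chi(w')\,2^L\check\zeta\big(2^L(w_d-\Gamma(w'))\big),
\]
where $\check\zeta$, the inverse Fourier transform of $\zeta$, has integral $1$.
As $L\to\infty$ the right side tends to $\mu$ when tested against bounded
continuous functions. Hence, for Schwartz functions $f$,
\begin{equation}\label{sum}
Mf\le M^{1,a_0}f+\sum_{k\ge1}\sum_\pm M^{2^k,a_\pm}f.
\end{equation}

The following $L^2$ bound is the main point. Its proof occupies \S\S3--5.

\begin{proposition}\label{L2}
If $a$ is admissible and $\la\ge2$, then
\[
\|M^{\la,a}f\|_2\lc(\log\la)^{1/2}\la^{-(d-2)/2}\|f\|_2.
\]
\end{proposition}

For other exponents a size estimate, proved in \S6, will be enough.

\begin{lemma}\label{crude}
If $a\in C_c^\infty(B\times\R)$, $\la\ge1$ and $1<q<\infty$, then
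\[
\|M^{\la,a}f\|_q\lc\la\|f\|_q,\qquad\|M^{\la,a}f\|_\infty\lc\|f\|_\infty.
\]
\end{lemma}

\begin{corollary}\label{cor}
Let $d\ge3$ and $d/(d-1)<p<\infty$. There is $\varepsilon>0$ such that
$\|M^{\la,a}f\|_p\lc\la^{-\varepsilon}\|f\|_p$ for admissible $a$ and $\la\ge2$.
\end{corollary}

\begin{proof}
We use the Marcinkiewicz theorem. For $p\ge2$, Proposition~\ref{L2} and the
$L^\infty$ bound give the constant $(\log\la)^{1/p}\la^{-(d-2)/p}$. For $p<2$
take $1<q<p$ and write $1/p=(1-\vartheta)/q+\vartheta/2$. The constant is then
$(\log\la)^{\vartheta/2}\la^{1-\vartheta d/2}$. As $q\to1$ the exponent
$1-\vartheta d/2$ tends to $1-d+d/p$, which is negative.
\end{proof}

We apply Lemma~\ref{crude} to the first term in \eqref{sum} and
Corollary~\ref{cor} to the others. This proves the boundedness asserted in the
Theorem. The necessity of the condition on $p$ is shown in \S7.

\section{Square functions}

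We deduce Proposition~\ref{L2} from the next estimate, which is proved in \S5.

\begin{proposition}\label{sq}
If $a$ is admissible, $\la\ge2$ and $f$ is a Schwartz function, then
\[
\int_0^\infty\|f*K_t^{\la,a}\|_2^2\,\frac{dt}t\lc\la^{-n}\log\la\;\|f\|_2^2.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{L2}]
By Lemma~\ref{crude} and density we may assume that $f$ is a Schwartz function.
Fourier inversion gives
\begin{equation}\label{FT}
\int K_t^{\la,a}(w',w_d)\,e^{-i\sigma w_d}\,dw_d
=t^{-n}e^{-it\sigma\Gamma(w'/t)}\,a(w'/t,\,t\sigma/\la).
\end{equation}
Differentiating in $t$, we find $t\partial_tK_t^{\la,a}=\la K_t^{\la,a_1}$, where
\[
a_1(w',s)=is\big(w'\cdot\nabla\Gamma(w')-\Gamma(w')\big)a
+\la^{-1}\big(s\partial_s-w'\cdot\nabla_{w'}-n\big)a.
\]
This amplitude is admissible, and its derivatives are bounded uniformly in
$\la$. By \eqref{conv},
\begin{equation}\label{conv2}
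f*K_t^{\la,a}(x,u)=\int f(y,\,u+x^\top Jy)\,K_t^{\la,a}(x-y)\,dy.
\end{equation}
For fixed $(x,u)$ this is a $C^1$ function of $t>0$ which is $O(t^{-d})$ as
$t\to\infty$. Integrating the derivative of its squared modulus, we obtain
\[
(M^{\la,a}f)^2\le2\la\int_0^\infty|f*K_t^{\la,a}|\,|f*K_t^{\la,a_1}|\,\frac{dt}t.
\]
Now integrate over $G$, and use the Cauchy--Schwarz inequality and
Proposition~\ref{sq}. The result is
$\|M^{\la,a}f\|_2^2\lc\la^{1-n}\log\la\,\|f\|_2^2$, and $1-n=2-d$.
\end{proof}

\section{Oscillatory integral operators with a skew-symmetric term}

In this section all variables lie in $\R^n$, and operator norms are taken on
$L^2(\R^n)$. We recall two standard facts. By \emph{Schur's test}, an operator
with kernel $k$ has norm at most $A$ if $\int|k(x,y)|\,dy\le A$ for all $x$ and
$\int|k(x,y)|\,dx\le A$ for all $y$. The \emph{Cotlar--Stein lemma}
\cite[Ch.~VII, \S2]{St2} concerns finitely many bounded operators $T^\nu$
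indexed by points of $\Z^n$. It states that if $\|T^\nu(T^\tnu)^*\|$ and
$\|(T^\nu)^*T^\tnu\|$ are at most $\alpha(\nu-\tnu)^2$, with $\alpha\ge0$, then
$\|\sum_\nu T^\nu\|\le\sum_{\nu\in\Z^n}\alpha(\nu)$.

\begin{proposition}\label{osc}
Let $S$ be a real skew-symmetric $n\times n$ matrix, let $b\in\R^n$ and
$\xi\in\R$, and put $\sigma(x,y)=\xi+b\cdot(x+y)$. For admissible $a$ and
$\la\ge1$ define
\[
TF(x)=\int e^{i[x^\top Sy-\sigma(x,y)\Gamma(x-y)]}\,
a\big(x-y,\,\sigma(x,y)/\la\big)\,F(y)\,dy.
\]
Then $\|T\|\lc\la^{-n/2}$, uniformly in $S$, $b$ and $\xi$.
\end{proposition}

\begin{proof}
Let $\delta=\la^{-1/2}$. Choose an even smooth function $\phi$, supported in
$[-1,1]^n$, with $\sum_{\nu\in\Z^n}\phi(\cdot-\nu)=1$. Then $T$ is a finite sum
$\sum_\nu T^\nu$, where $T^\nu$ has the amplitude
\[
a_\nu(w,s)=a(w,s)\,\phi(w/\delta-\nu).
\]
The kernel of $T^\nu$ is bounded and vanishes unless
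$|x-y-\delta\nu|\le\sqrt n\,\delta$. So $\|T^\nu\|\lc\delta^n$ by Schur's test.
This is already the size claimed for $T$. By the Cotlar--Stein lemma it is
enough to show, for $N=2n+2$ and $R:=|\nu-\tnu|\ge4\sqrt n$, that
\begin{equation}\label{ao}
\|T^\nu(T^\tnu)^*\|+\|(T^\nu)^*T^\tnu\|\lc\delta^{2n}R^{-N}.
\end{equation}
Transposing $T^\nu$ amounts to replacing $S$, $\Gamma(w)$, $a(w,s)$, $B$, $\nu$
by $-S$, $\Gamma(-w)$, $a(-w,s)$, $-B$, $-\nu$. This preserves the hypotheses,
so we need only estimate the first term in \eqref{ao}.

Fix $x$ and $\tilde x$, and abbreviate
\[
z=x-\tilde x,\qquad w=x-y,\qquad\tilde w=\tilde x-y,\qquad
\sigma=\sigma(x,y),\qquad\tsig=\sigma(\tilde x,y).
\]
The kernel of $T^\nu(T^\tnu)^*$ at $(x,\tilde x)$ is $\int e^{i\Phi}A\,dy$, where
\[
\Phi=z^\top Sy-\sigma\Gamma(w)+\tsig\Gamma(\tilde w),\qquad
A=a_\nu(w,\sigma/\la)\,\overline{a_\tnu(\tilde w,\tsig/\la)}.
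\]
The support of $A$ in $y$ has measure $O(\delta^n)$. Since $z=w-\tilde w$, it is
empty unless
\begin{equation}\label{z}
|z-\delta(\nu-\tnu)|\le2\sqrt n\,\delta,\qquad|z|\le2r.
\end{equation}
We assume \eqref{z}. Then $\delta R/2\le|z|\le2\delta R$, so that $\la|z|^2$ is
comparable to $R^2$.

We differentiate along the chord, using $D=z\cdot\nabla_y$. One has
\[
D(z^\top Sy)=z^\top Sz=0,\qquad Dw=D\tilde w=-z,\qquad
D\sigma=D\tsig=b\cdot z=\sigma-\tsig.
\]
The first of these relations removes $S$ and the last removes $b$. Indeed,
\[
D\Phi=\sigma\,z\cdot\nabla\Gamma(w)-\tsig\,z\cdot\nabla\Gamma(\tilde w)
-(\sigma-\tsig)\big(\Gamma(w)-\Gamma(\tilde w)\big).
\]
For $w,\tilde w\in B$ this can be rewritten as
\begin{equation}\label{key}
D\Phi=\int_0^1\big(\tsig+\rho(\sigma-\tsig)\big)\;
z^\top\Gamma''(\tilde w+\rho z)\,z\;d\rho,
\end{equation}
as one checks by integrating by parts in $\rho$.

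On the support of $A$, the numbers $\sigma$ and $\tsig$ have the same sign and
their moduli lie in $[\la/2,2\la]$. Thus \eqref{key} and \eqref{convex} give
$|D\Phi|\ge c\la|z|^2/2$. Moreover $w,\tilde w,\sigma,\tsig$ are affine
functions of $y$, with $|Dw|=|D\tilde w|\le2r$ and $|D\sigma|=|D\tsig|\le2\la$.
Differentiating \eqref{key} therefore gives $|D^jD\Phi|\lc_j\la|z|^2$. For the
same reason the factors of $A$ coming from $a$ have bounded $D$-derivatives of
every order, while each derivative of a factor $\phi$ costs $|z|/\delta\le2R$.
With $h=R^{-2}D\Phi$ we have shown that, on the support of $A$,
\[
|h|\gtrsim1,\qquad|D^jh|\lc_j1,\qquad|D^jA|\lc_jR^j\qquad(j\ge0).
\]
Let $\mathcal Lg=iR^{-2}D(g/h)$. After $N$ integrations by parts,
\[
\Big|\int e^{i\Phi}A\,dy\Big|=\Big|\int e^{i\Phi}\mathcal L^NA\,dy\Big|
\lc\delta^nR^{-2N}R^N=\delta^nR^{-N}.
\]
By \eqref{z} the kernel vanishes unless $x-\tilde x$ lies in a fixed ball of
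radius $2\sqrt n\,\delta$. Schur's test now yields \eqref{ao}.
\end{proof}

\section{Reduction to oscillatory integral operators}

Here we prove Proposition~\ref{sq}. Write $K_t=K_t^{\la,a}$.

\subsection*{A partial Fourier transform}
For $\tau\in\R^m$ define $S=S(\tau)$ and $b=b(\tau)$ by
\[
J_\tau=\begin{pmatrix}S&b\\-b^\top&0\end{pmatrix},
\]
so that $S$ is a skew-symmetric $n\times n$ matrix and $b\in\R^n$. Put
\[
Uf(x',\xi,\tau)=\iint f(x',x_d,u)\,
e^{-i[\tau\cdot u+x_d(\xi+b\cdot x')]}\,dx_d\,du.
\]
This is the Fourier transform in $(x_d,u)$ followed by a translation in $\xi$.
Hence $\|Uf\|_2^2=(2\pi)^{m+1}\|f\|_2^2$.

We apply $U$ to \eqref{conv2}; all the integrals converge absolutely. The
substitution $v=u+x^\top Jy$ produces the factor $e^{ix^\top J_\tau y}$. With
$\sigma=\xi+b\cdot(x'+y')$ we have
\[
x^\top J_\tau y-x_d(\xi+b\cdot x')
=x'^\top Sy'-(x_d-y_d)\,\sigma-y_d(\xi+b\cdot y').
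\]
The integral in $x_d$ is therefore given by \eqref{FT}, and the integral in
$(y_d,v)$ gives $Uf(y',\xi,\tau)$. Thus
$U(f*K_t)(\cdot,\xi,\tau)=T_t[Uf(\cdot,\xi,\tau)]$, where, for $x\in\R^n$ and
$\sigma=\xi+b\cdot(x+y)$,
\[
T_tF(x)=t^{-n}\int_{\R^n}e^{i[x^\top Sy-t\sigma\Gamma((x-y)/t)]}\,
a\Big(\frac{x-y}t,\frac{t\sigma}\la\Big)F(y)\,dy.
\]
It remains to prove that, uniformly in $S$, $b$ and $\xi$,
\begin{equation}\label{red}
\int_0^\infty\|T_tF\|_2^2\,\frac{dt}t\lc\la^{-n}\log\la\;\|F\|_2^2.
\end{equation}
The substitution $(x,y)\mapsto(tx,ty)$ shows that $T_t$ is unitarily equivalent
to the operator of Proposition~\ref{osc} with parameters $(t^2S,t^2b,t\xi)$. So
\begin{equation}\label{fixed}
\|T_t\|\lc\la^{-n/2},\qquad t>0.
\end{equation}

\subsection*{Integration over the scales}
On the support of the kernel of $T_t$, the vector $w=(x-y)/t$ satisfies
$|w|\le r$, we have $\la/2\le|t\sigma|\le2\la$, and
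\begin{equation}\label{tsigma}
t\sigma=t(\xi+2b\cdot y)+t^2b\cdot w=t(\xi+2b\cdot x)-t^2b\cdot w.
\end{equation}
We split the integral in \eqref{red} according to the size of
$\omega=t^2|b|/\la$.

Suppose first that $\omega\le1/(4r)$. Then $|t^2b\cdot w|\le\la/4$. By
\eqref{tsigma}, $T_tF$ depends only on the restriction of $F$ to
\[
E_t=\{y:\ \la/4\le t\,|\xi+2b\cdot y|\le3\la\}.
\]
For each $y$, the set of $t$ with $y\in E_t$ has measure at most $\log12$ with
respect to $dt/t$. By \eqref{fixed}, these values of $t$ contribute at most a
constant times
\[
\la^{-n}\int_0^\infty\int_{E_t}|F(y)|^2\,dy\,\frac{dt}t
\le\la^{-n}\log12\;\|F\|_2^2.
\]

Suppose next that $\omega>1/(4r)$. If either $x$ or $y$ is fixed, then
\eqref{tsigma} confines $w$ to the intersection of the ball $\{|w|\le r\}$ with
a slab of width $4/\omega$. Schur's test gives $\|T_t\|\lc\omega^{-1}$. Together
with \eqref{fixed}, this bounds the remaining part of the integral by a constant
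times
\[
\|F\|_2^2\int_{1/(4r)}^\infty\min\{\la^{-n},\omega^{-2}\}\,\frac{d\omega}\omega
\lc\la^{-n}\log\la\;\|F\|_2^2.
\]
This proves \eqref{red}, and with it Proposition~\ref{sq}.\qed

\section{Size estimates}

We prove Lemma~\ref{crude}. The function $K^{\la,a}$ vanishes unless $w'\in B$,
and integration by parts in $\sigma$ gives
\[
|K^{\la,a}(w)|\lc\la\big(1+\la|w_d-\Gamma(w')|\big)^{-d-1}.
\]
Hence $\|K^{\la,a}\|_1\lc1$, which is the $L^\infty$ bound. It also follows that
$|K^{\la,a}(w)|\lc\la(1+|w|)^{-d-1}$. For $\theta\in S^{d-1}$ let
\[
M_\theta f(x,u)=\sup_{\ell>0}\frac1\ell\int_0^\ell
|f(x-\rho\theta,\,u-\rho\,x^\top J\theta)|\,d\rho.
\]
Using polar coordinates in \eqref{conv}, we obtain
\begin{align*}
|f*K_t^{\la,a}(x,u)|
&\lc\la\int_{S^{d-1}}\int_0^\infty
\frac{|f(x-\rho\theta,\,u-\rho\,x^\top J\theta)|}{t\,(1+\rho/t)^2}\,d\rho\,d\theta\\
&\le\la\int_{S^{d-1}}M_\theta f(x,u)\,d\theta,
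\end{align*}
because the weight $t^{-1}(1+\rho/t)^{-2}$ is decreasing in $\rho$ and has
integral $1$.

For fixed $\theta$, write the points of $G$ as
$(y+s\theta,\,v+s\,y^\top J\theta)$ with $y\perp\theta$, $s\in\R$, $v\in\R^m$.
This change of variables preserves Lebesgue measure. Since
$\theta^\top J\theta=0$, it turns $M_\theta$ into the one-sided
Hardy--Littlewood maximal operator in $s$. So $\|M_\theta f\|_q\le C_q\|f\|_q$
for $q>1$, with $C_q$ depending only on $q$. Minkowski's inequality completes
the proof.\qed

\section{Appendix: necessity of the condition on $p$}

We adapt Stein's example \cite{St1}, as suggested in \cite{MS}. The details are
included because $\psi$ may change sign and $\Sigma$ is in arbitrary position.
Here $\mu=\psi\,d\Sigma$ is the original measure, and $p\le d/(d-1)$.

Let $\mathbf n$ be a local unit normal to $\Sigma$. There is a point $w_0$ with
$\psi(w_0)\ne0$ and $w_0\cdot\mathbf n(w_0)\ne0$. Otherwise $w\cdot\mathbf n(w)$
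would vanish on a nonempty open subset of $\Sigma$ on which the curvature is not
zero. Differentiation would give $w\cdot d\mathbf n(V)=0$ for all tangent
vectors $V$. As $d\mathbf n$ maps onto the tangent space, $w$ would be both
normal and tangent. Thus $w=0$ throughout that open set, which is absurd.

Multiplying $\mu$ by a constant, we can find $0<\varepsilon<1/2$ such that
$\operatorname{Re}\psi(w)\ge1$ for $w\in\Sigma$, $|w-w_0|<2\varepsilon$. The map
$(t,w)\mapsto tw$ has invertible differential at $(3/2,w_0)$. So the set
\[
\{tw:\ 1<t<2,\ w\in\Sigma,\ |w-w_0|<\varepsilon\}
\]
contains a ball $\Omega$ of $\R^d$.

Let $g(y)=|y|^{1-d}/\log(1/|y|)$ for $0<|y|<\varepsilon$, and $g(y)=0$
otherwise. Then $g\in L^p(\R^d)$. Choose nonnegative $g_j\in C_c^\infty(\R^d)$
which increase to $g$. Let $\eta\in C_c^\infty(\R^m)$ equal $1$ at all points
$u-t\,x^\top Jw$ with $|u|\le1$, $1<t<2$, $x\in\Omega$ and
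$w\in\operatorname{supp}\mu$. The functions $f_j(y,v)=g_j(y)\eta(v)$ form a
bounded sequence in $L^p(G)$.

Now let $|u|\le1$ and $x\in\Omega$. Write $x=tw_1$ with $1<t<2$, $w_1\in\Sigma$
and $|w_1-w_0|<\varepsilon$. If $g_j(t(w_1-w))\ne0$, then
$|w-w_0|<2\varepsilon$. Therefore
\[
Mf_j(x,u)\ge\operatorname{Re}\,(f_j*\mu_t)(x,u)
\ge\int_\Sigma g_j\big(t(w_1-w)\big)\,d\Sigma(w).
\]
The right side tends to infinity by monotone convergence, since $\Sigma$ has
dimension $d-1$ and $(\rho\log(1/\rho))^{-1}$ is not integrable at $\rho=0$. By
Fatou's lemma $\|Mf_j\|_p\to\infty$. Hence $M$ is not bounded on $L^p(G)$, and
the proof of the Theorem is complete.\qed

\end{document}
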